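\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oH}{\overline{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Averaging without dissipativity for fully nonlinear degenerate parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the averaging principle for fully coupled Bellman--Isaacs equations with Lipschitz coefficients whose fast variable is nondegenerate and either recurrent or periodic. The fast dynamics need not be contracting, the slow diffusion may degenerate arbitrarily, and both players may act on every coefficient. The main step is to show that the effective Hamiltonian always satisfies the structure condition of Crandall, Ishii and Lions. This gives the comparison principle that the convergence theory of Alvarez and Bardi takes as a hypothesis. The proof rests on a Hellinger estimate for invariant measures. We deduce Khasminskii's principle on path space for $G$-SDEs under the recurrence condition of the linear theory, and a nonlinear diffusion approximation theorem. An example shows that for degenerate fast noise even exponential contraction in $L^p$, $p<2$, is not sufficient.
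\end{abstract}

\textbf{Key words}: singular perturbation, averaging principle, Isaacs equation, comparison principle, $G$-Brownian motion, Hellinger distance

\textbf{MSC-classification}: 35B25, 49L25, 60H10, 60H30

\section{Introduction}

This paper concerns fully nonlinear parabolic equations with a slow and a fast variable. We show that they can be averaged under the ergodicity hypotheses that are customary for linear equations. The underlying dynamics is
\begin{equation}\label{sde}
\begin{cases}
dX_t=b^{\gamma_t}(X_t,Y_t)\,dt+\sigma^{\gamma_t}(X_t,Y_t)\,dW_t, & X_0=x\in\R^n,\\
dY_t=\ep^{-1}g^{\gamma_t}(X_t,Y_t)\,dt+\ep^{-1/2}\tau^{\gamma_t}(X_t,Y_t)\,dW_t, & Y_0=y\in\R^m,
\end{cases}
\end{equation}
where $\gamma=(\alpha,\beta)$ is a pair of controls. If $\cG^\gamma_\ep$ denotes the generator of \eqref{sde}, the equation of the associated differential game \cite{FS} is
\begin{equation}\label{pde}
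\partial_tu^\ep=\inf_\beta\sup_\alpha\{\cG_\ep^\gamma u^\ep+f^\gamma\},\qquad u^\ep(0,x,y)=\varphi(x).
\end{equation}
With one player, \eqref{pde} includes the equations of SDEs driven by Peng's $G$-Brownian motion \cite{P}. The question is whether $u^\ep$ converges, as $\ep\to0$, to the solution of an averaged equation $\partial_tu=\oH(x,Du,D^2u)$.

The linear theory goes back to Khasminskii \cite{Kh}. In the form given by Pardoux and Veretennikov \cite{PV1,PV2}, see also \cite{RX}, the fast noise is nondegenerate and $\langle y,g\rangle\to-\infty$ as $|y|\to\infty$. This allows, for instance, a fast particle in a potential with several wells.

For nonlinear equations that are periodic in $y$, Alvarez and Bardi \cite{AB01,AB03,AB10} proved that the relaxed semilimits of $u^\ep$ are a subsolution and a supersolution of the averaged equation. Convergence follows \emph{if} $\oH$ satisfies the comparison principle \cite[Corollary 2]{AB03}, and \cite{AB10} contains an ergodic example in which uniform convergence fails. For nondegenerate fast noise, comparison has been verified under additional structural restrictions. For example, Marchi \cite{M} allows full coupling when the equation is uniformly elliptic in the slow variable as well. Unbounded fast variables are treated in \cite{BCM,BK} when the fast motion is not controlled. Weak convergence methods for a single controller are developed, under other hypotheses, in \cite{Kus,BG}.

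Our starting point is the paper of Hu and Wang \cite{HW}. They obtained the averaging principle for fully coupled, degenerate, non-periodic $G$-SDEs under a dissipativity condition: two copies of the fast motion driven by the same noise approach each other exponentially in mean square. This excludes both multiple wells and periodic coefficients. To our knowledge, convergence for the general system \eqref{sde} with nondegenerate fast noise has remained open, even for periodic Bellman equations.

The difficulty is the following. In the proof of comparison one meets matrices of size $\theta$ at points $x,x'$ for which one knows only that $\theta|x-x'|^2\to0$. Continuous dependence estimates for ergodic constants give an error $\theta|x-x'|$, which is too large. Contraction supplies the missing power, since it keeps the fast motions frozen at $x$ and $x'$ within mean square distance $O(|x-x'|^2)$. Without contraction these two motions may separate.

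We therefore compare the two ergodic problems by both moving and reweighting mass. A sup-convolution of the corrector at a \emph{fixed} scale changes $x$ into $x'$ at the cost $\theta|x-x'|^2$, but creates a quadratic gradient term. We read this term as an additional drift, for which a quadratic price is paid. The price dominates the squared Hellinger distance by which the drift displaces the invariant measure, uniformly over all feedback controls. Finally, the matrix inequality of the comparison argument, applied to $\sigma$ multiplied by the \emph{square roots} of the invariant densities, shows that the loss in the averaged cost is bounded by the same squared distance.

In this way we prove comparison for $\oH$ (Theorem \ref{structure}) and convergence of $u^\ep$ (Theorem \ref{main}) with no contraction, no convexity, no restriction on the coupling and no ellipticity in $x$. Unlike \cite{HW}, we need nondegenerate fast noise. Example \ref{counter} shows that this hypothesis cannot be dropped, and also that mean square contraction in \cite{HW} cannot be weakened to contraction in $L^p$ for any $p<2$.

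Several ideas are borrowed. We use the perturbed test functions of Evans \cite{E89}, and integration against the invariant measure of a linearized equation is in the spirit of his adjoint method \cite{E10}. Combining transport with reweighting is the idea behind the Hellinger--Kantorovich distance \cite{LMS}. Our Hellinger estimate adapts the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Other estimates of stationary laws in terms of their drifts can be found in \cite{BKS}.

Section 2 sets up the problem, and section 3 states the results, which are proved in section 4. Section 5 treats a singular drift in the slow equation. The appendices contain the Hellinger estimate and a standard comparison argument.

\section{Formulation of the problem}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm on the symmetric matrices $\mathbb S(n)$, and $\B_r$ for the closed ball of radius $r$ about $0$ in $\R^m$. Put
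\[
V(y)=1+|y|^2,\qquad\text{so that } V(z)\le3V(y)\ \text{ if }|z-y|\le1.
\]
Differential inequalities are meant in the viscosity sense, and $J^{2,\pm}$ are the semijets of \cite{CIL}. Constants $C$ may change from line to line. They depend on the coefficients and on the parameters $R,k$ that are fixed in each statement.

\subsection{The equation with two time-scales}

The controls $\alpha,\beta$ range over compact metric spaces. The coefficients $b,\sigma,g,\tau,f$ are continuous functions of $(\gamma,x,y)$ with values in $\R^n,\R^{n\times d},\R^m,\R^{m\times d},\R$, respectively. We assume:
\begin{description}
\item[(H1)] The coefficients are Lipschitz in $(x,y)$, uniformly in $\gamma$, and $|b|+|\sigma|+|f|+|\tau|\le C(1+|x|)$.
\end{description}
Let $\Sigma^\gamma_\ep$ be the matrix with upper block $\sigma^\gamma$ and lower block $\ep^{-1/2}\tau^\gamma$. Then
\[
\cG^\gamma_\ep u=\tfrac12\tr\big((\Sigma_\ep^\gamma)^\top D^2u\,\Sigma_\ep^\gamma\big)+\langle b^\gamma,D_xu\rangle+\ep^{-1}\langle g^\gamma,D_yu\rangle .
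\]
Growth conditions on solutions are understood uniformly on bounded time intervals.

\begin{lemma}\label{barrier}
Assume \emph{(H1)}, and let $\varphi$ be continuous and of polynomial growth. Then \eqref{pde} has a unique continuous solution $u^\ep$ of polynomial growth. For each $x_0$ and $\delta>0$ there are $c,i,\Lambda$, independent of $\ep$, such that
\begin{equation}\label{bar}
|u^\ep(t,x,y)-\varphi(x_0)|\le e^{\Lambda t}\big(\delta+c|x-x_0|^{2i}\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose $c>0$ and an integer $i\ge1$ with $|\varphi-\varphi(x_0)|\le\xi:=\delta+c|x-x_0|^{2i}$. Since $\xi$ does not depend on $y$, (H1) gives $|\cG^\gamma_\ep\xi|+|f^\gamma|\le\Lambda\xi$ for some $\Lambda$. Thus $\varphi(x_0)\pm e^{\Lambda t}\xi$ are a supersolution and a subsolution. Lemma \ref{comparison} applies to \eqref{pde}, whose coefficients are Lipschitz (see \cite[Example 3.6]{CIL}). Perron's method gives the result.
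\end{proof}

\subsection{$G$-SDEs with two time-scales}

Let $B$ be a $G$-Brownian motion under the sublinear expectation $\E$, where $G(S)=\frac12\max_{Q\in\mathcal Q}\tr(QS)$ and $\mathcal Q$ is a compact set of positive definite $d\times d$ matrices. The system studied in \cite{HW} is
\begin{equation}\label{gsde}
\begin{cases}
dX^\ep=\widetilde b\,dt+\sum_{i,j}\widetilde h_{ij}\,d\langle B^i,B^j\rangle+\widetilde\sigma\,dB,& X^\ep_0=x,\\
dY^\ep=\ep^{-1}\big(\overline b\,dt+\sum_{i,j}\overline h_{ij}\,d\langle B^i,B^j\rangle\big)+\ep^{-1/2}\,\overline\sigma\,dB,& Y^\ep_0=y,
\end{cases}
\end{equation}
with all coefficients evaluated at $(X^\ep,Y^\ep)$. By \cite{P,HJPS}, this system has the Markov property, and $u^\ep(t,x,y)=\E[\varphi(X^\ep_t)]$ solves \eqref{pde} with the single control $\gamma=Q$, with $f=0$, and with
\begin{equation}\label{dict}
b^Q=\widetilde b+\sum_{i,j}Q_{ij}\widetilde h_{ij},\quad \sigma^Q=\widetilde\sigma Q^{1/2},\quad g^Q=\overline b+\sum_{i,j}Q_{ij}\overline h_{ij},\quad\tau^Q=\overline\sigma Q^{1/2}.
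\end{equation}

\section{The averaging principle}

Put $a^\gamma=\tau^\gamma(\tau^\gamma)^\top$. The generator of the fast motion frozen at $x$ is
\[
\cL^\gamma_xw=\tfrac12\tr\big(a^\gamma(x,y)D^2w\big)+\langle g^\gamma(x,y),Dw\rangle .
\]
We assume (H2) and one of (H3), (H3$'$).
\begin{description}
\item[(H2)] For each $R$ there is $c_R>0$ such that $a^\gamma(x,y)\ge c_RI$ for all $\gamma$, $y$ and $|x|\le R$.
\item[(H3)] For each $R$, $\ \sup_{\gamma,\,|x|\le R}\langle y,g^\gamma(x,y)\rangle\to-\infty$ as $|y|\to\infty$.
\item[(H3$'$)] All coefficients are $\mathbb Z^m$-periodic in $y$.
\end{description}
Since $\cL_x^\gamma V^{k+1}\le V^k(2(k+1)\langle y,g^\gamma\rangle+C)$, (H3) gives, for every $R$ and every integer $k\ge0$, constants $C_0,r_0$ such that
\begin{equation}\label{lyap}
\cL^\gamma_xV^{k+1}\le C_0\mathbf 1_{\B_{r_0}}-2V^k\qquad\text{for all }\gamma\text{ and }|x|\le R.
\end{equation}
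The proofs are written under (H3). Under (H3$'$), all functions of $y$ are periodic, measures live on the torus, and we put $V\equiv1$. The same proofs then apply, with the steps that concern large $|y|$ deleted.

By a \emph{cost} we mean a family $\ell=(\ell^\gamma)$ of functions on $\R^m$ that are locally Lipschitz and of polynomial growth, uniformly in $\gamma$. Set
\[
F_{x,\ell}[w]=\inf_\beta\sup_\alpha\{\cL^\gamma_xw+\ell^\gamma\}.
\]
The inequality $F_{x,\ell}[w]\ge\lambda$ is tested on $J^{2,+}w$, and $F_{x,\ell}[w]\le\lambda$ on $J^{2,-}w$. The next lemma follows the vanishing discount argument of \cite{AL}.

\begin{lemma}\label{cell}
Let $|x|\le R$, and let $\ell$ be a cost with $|\ell^\gamma|\le MV^k$, $M>0$.
\begin{description}
\item[(i)] There is exactly one number $\lambda=\lambda(x,\ell)$ for which $F_{x,\ell}[w]=\lambda$ has a continuous solution of polynomial growth. The solution can be chosen with $|w|\le CMV^{k+2}$.
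\item[(ii)] If $\ell'$ is a cost and $\ell\le\ell'+\delta_0+\delta V^k$ with $\delta\ge0$, then $\lambda(x,\ell)\le\lambda(x,\ell')+\delta_0+C_0\delta$.
\end{description}
\end{lemma}
\begin{proof}
We use the Krylov--Safonov estimates for viscosity solutions \cite{KS,T}. If $w$ is continuous, and $\sup_\gamma\cL^\gamma_xw\ge-M$ and $\inf_\gamma\cL^\gamma_xw\le M$ in $\B_{2r}$, then a H\"older norm of $w$ on $\B_r$ is at most $C(r)(\sup_{\B_{2r}}|w|+M)$. If moreover $w\ge0$, then $\sup_{\B_r}w\le C(r)(\inf_{\B_r}w+M)$.

For $0<\delta<1$, let $\ell_\delta$ be $\ell$ truncated at $\pm1/\delta$. Comparison holds for bounded sub- and supersolutions of $\delta w=F_{x,\ell_\delta}[w]$, because \eqref{lyap} localizes the usual proof. Perron's method gives a bounded continuous solution $w_\delta$. Comparing it with $\pm M(V^{k+1}+C_0/\delta)$, we get $|\delta w_\delta|\le M(C_0+V^{k+1})$. Hence, with $M'=(C_0+2)M$,
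\[
\sup_\gamma\cL_x^\gamma w_\delta\ge-M'V^{k+1},\qquad\inf_\gamma\cL_x^\gamma w_\delta\le M'V^{k+1}.
\]
By \eqref{lyap} with $k+1$ in place of $k$, the maximum of $w_\delta-M'V^{k+2}$ and the minimum of $w_\delta+M'V^{k+2}$ are attained in a fixed ball $\B_r$. Therefore
\[
\min_{\B_r}w_\delta-M'V^{k+2}\le w_\delta\le\max_{\B_r}w_\delta+M'V^{k+2}.
\]
The function $w_\delta-\min_{\B_r}w_\delta+CM$ is nonnegative in $\B_{2r}$, so Harnack's inequality bounds the oscillation of $w_\delta$ on $\B_r$ by $CM$. Thus $|w_\delta-w_\delta(0)|\le CMV^{k+2}$. By the H\"older estimate, along a subsequence, $\delta w_\delta(0)\to\lambda$ and $w_\delta-w_\delta(0)\to w$ locally uniformly. The limit solves $F_{x,\ell}[w]=\lambda$.

Next suppose that $F_{x,\ell}[w]\ge\lambda$ and $F_{x,\ell}[w']\le\lambda'$, with $w,w'$ continuous and of polynomial growth. For large $i$, the function $w-w'-\delta V^i$ tends to $-\infty$ at infinity, and $F_{x,\ell}[w'+\delta V^i]\le\lambda'+C\delta$. Doubling the variables at its maximum \cite[Section 3]{CIL} gives $\lambda\le\lambda'+C\delta$, so $\lambda\le\lambda'$. This proves uniqueness. It also proves (ii), if we add $\delta V^{k+1}$ to the solution associated with $\ell'$.
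\end{proof}

For $\zeta=(x,p,A)\in\R^n\times\R^n\times\mathbb S(n)$, define
\begin{equation}\label{Hbar}
\ell^\gamma_\zeta(y)=\Big(\tfrac12\tr\big((\sigma^\gamma)^\top A\sigma^\gamma\big)+\langle b^\gamma,p\rangle+f^\gamma\Big)(x,y),\qquad F_\zeta=F_{x,\ell_\zeta},\qquad\oH(\zeta)=\lambda(x,\ell_\zeta).
\end{equation}
By Lemma \ref{cell}(ii) and (H1), $\oH$ is nondecreasing in $A$, and
\begin{equation}\label{growth}
|\oH(x,p,A)-\oH(x,p',A')|\le C(1+|x|)|p-p'|+C(1+|x|)^2|A-A'|
\end{equation}
with $C$ independent of $x$. The averaged equation is
\begin{equation}\label{avg}
\partial_tu=\oH(x,Du,D^2u)\quad\text{in }(0,\infty)\times\R^n,\qquad u(0,\cdot)=\varphi .
\end{equation}

\begin{remark}
For \eqref{gsde}, $\oH$ is given by the same long-run average as the generator $\widetilde G$ of \cite{HW}. Indeed, $w+\lambda t$ solves the frozen Cauchy problem. So the $G$-expectation of the cost accumulated up to time $t$ differs from $\lambda t$ by at most $|w(y)|+\E|w(Y_t)|$, where $Y$ is the frozen process. This is $O(\sqrt t)$, since $|w|\le CV^2$ and $\E[V^4(Y_t)]\le V^4(y)+C_0t$.
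\end{remark}

We can now state the main results.

\begin{theorem}\label{structure}
Assume \emph{(H1)}, \emph{(H2)}, and \emph{(H3)} or \emph{(H3$'$)}. For every $R$ there is $C(R)$ with the following property. If $|x|,|x'|\le R$, $p\in\R^n$, $\theta>0$, and $A,A'\in\mathbb S(n)$ satisfy
\begin{equation}\label{matrix}
\|A\|,\|A'\|\le\theta,\qquad\langle A\xi,\xi\rangle-\langle A'\xi',\xi'\rangle\le\theta|\xi-\xi'|^2\quad\text{for all }\xi,\xi'\in\R^n,
\end{equation}
then
\begin{equation}\label{CIL}
\oH(x,p,A)-\oH(x',p,A')\le C(R)\big(\theta|x-x'|^2+(1+|p|)|x-x'|\big).
\end{equation}
Moreover, $\oH$ is continuous, and the comparison principle holds for semicontinuous sub- and supersolutions of \eqref{avg} of polynomial growth.
\end{theorem}

\begin{theorem}\label{main}
Under the same assumptions, let $\varphi$ be continuous and of polynomial growth. Then \eqref{avg} has a unique continuous solution $u$ of polynomial growth, and $u^\ep\to u$ locally uniformly in $[0,\infty)\times\R^n\times\R^m$. More precisely,
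\begin{equation}\label{conv}
|u^\ep(t,x,y)-u(t,x)|\le o(1)+\ep V(y)^2,
\end{equation}
where $o(1)$ is independent of $y$ and tends to $0$ locally uniformly in $(t,x)$.
\end{theorem}

\begin{corollary}\label{paths}
Suppose that the coefficients \eqref{dict} satisfy the assumptions of Theorem \ref{structure}. For every bounded continuous $\Phi:C([0,T];\R^n)\to\R$, the limit $\lim_{\ep\to0}\E[\Phi(X^\ep)]$ exists and does not depend on $y$. If $\Phi$ depends on finitely many times, the limit is obtained by solving \eqref{avg} successively over the intervals between them, starting with the last.
\end{corollary}

Nondegeneracy cannot be replaced by fast mixing, even for linear equations.

\begin{example}\label{counter}
Fix $\vartheta\in(1,2)$. Let $\kappa^2=2/(\vartheta-1)$ and $s(y)=\min(y^+,1)$. With independent Brownian motions $W'$ in $\R^2$ and $W''$ in $\R$, consider
\[
dX=s(Y)\,dW',\qquad dY=\ep^{-1}(|X|-Y)\,dt+\ep^{-1/2}\kappa\,s(Y)\,dW'' .
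\]
Conditions (H1) and (H3) hold. The difference of two frozen fast motions is $(y-y')e^{-t}$ times a stochastic exponential whose integrand is bounded by $\kappa$. Hence
\[
E|Y_t-Y'_t|^p\le e^{-p(\vartheta-p)t/(\vartheta-1)}|y-y'|^p,\qquad1\le p<\vartheta.
\]
Take $\varphi(x)=|x|^{2-\vartheta}$ and $f=0$. We claim that no sequence $u^{\ep_j}$ with $\ep_j\to0$ converges locally uniformly.

Clearly $u^\ep(t,0,0)=0$. Now let $0<|x|<1$ and $y=0$. The laws of $X$ are tight, $Y\ge0$, and $EY_t\le\sup_{t'\le t}E|X_{t'}|$. For each value $r$ of $|x|$, the frozen motion has a unique invariant law $\pi_r$. By Kurtz's averaging theorem \cite[Theorem 2.1 and Example 2.3]{Ku}, every limit point $\overline X$ of $X$ solves the martingale problem for $\frac12\overline a(|x|)\Delta$, where $\overline a(r)=\pi_r(s^2)$.

For $0<r\le1$, the law $\pi_r$ lives on $(0,\infty)$. Up to normalization, its density equals $y^{-1-\vartheta}e^{-(\vartheta-1)r/y}$ for $y\le1$, and is at most $e^{-(\vartheta-1)(y-1)^2/2}$ for $y\ge1$. The total mass is at most $Cr^{-\vartheta}$, while the mass of $[\frac12,1]$ is bounded below. So $\overline a(r)\ge r^\vartheta/C$. Since $\Delta\varphi=(2-\vartheta)^2|x|^{-\vartheta}$, we obtain $\frac12\overline a\Delta\varphi\ge c>0$ for $0<|x|\le1$.

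The process $\overline X$ is a time-changed planar Brownian motion. It never hits $0$, and $\varphi(\overline X)$ is a submartingale. If $T_1$ is its exit time from the unit disc, then
\[
E\varphi(\overline X_t)\ge E\varphi(\overline X_{t\wedge T_1})\ge\max\{P(T_1\le t),\,ct\,P(T_1>t)\}\ge\tfrac12\min(1,ct).
\]
Thus $\liminf_{\ep\to0}u^\ep(t,x,0)\ge\frac12\min(1,ct)$ for all $0<|x|<1$, which proves the claim.
\end{example}

\section{The proof of the main results}

The four lemmas of this section, and the proof of \eqref{CIL}, use only the following property of the slow coefficients. For some integer $k_0\ge0$ they are locally Lipschitz, and
\begin{equation}\label{slow}
|\psi^\gamma|+|D_{(x,y)}\psi^\gamma|\le C(R)V^{k_0}\quad\text{a.e. in }\{|x|\le R\},\qquad\psi=b,\sigma,f.
\end{equation}
Under (H1) we can take $k_0=0$. The general case is needed in section 5. No argument depends on the order of $\inf$ and $\sup$, so a change of sign turns each statement about subsolutions into one about supersolutions.

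We begin with an elementary fact about jets.

\begin{lemma}\label{schur}
Let $\psi$ be $C^2$, and let $(\xi,z)\mapsto w(z)-\psi(\xi,z)$ have a local maximum at $(\xi_0,z_0)$. At this point $D_\xi\psi=0$, and for every $\delta>0$ there is a matrix $Z$ with
\[
(D_z\psi,Z)\in J^{2,+}w(z_0),\qquad\diag(0,Z)\le D^2\psi+\delta I.
\]
\end{lemma}
\begin{proof}
The function $\psi(\cdot,z_0)$ has a local minimum, so $D_\xi\psi=0$ and $D^2_{\xi\xi}\psi\ge0$. Let $\mathfrak q$ be the quadratic form of $D^2\psi+\delta I$. For each $e$, the minimum of $\mathfrak q(\cdot,e)$ is attained at a point $\xi(e)$ that is linear in $e$. Define $\langle Ze,e\rangle=\mathfrak q(\xi(e),e)$. The matrix inequality holds by minimality. The jet inclusion follows by expanding $\psi(\xi_0+\xi(e),z_0+e)$.
\end{proof}

The next lemma moves a subsolution from $x$ to $x'$.

\begin{lemma}\label{convol}
Let $|x|,|x'|\le R$ and $K=V^{k+1}$. Let $w$ be continuous, with $|w|\le\theta V^k$ and $F_{x,\ell}[w]\ge\lambda$. Put
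\[
v(y)=\max_{|z-y|\le1}\big\{w(z)-NK(y)|y-z|^2\big\},
\]
and let $z$ denote any maximizer. There are $C_1\ge1$ and $C$, independent of $\theta,N,w,\ell$, such that the following holds for $N\ge C_1\theta$.
\begin{description}
\item[(i)] $NK(y)|y-z|^2\le w(z)-w(y)\le C\theta V^k(y)$, and $|v|\le C\theta V^k$.
\item[(ii)] $v$ is locally semiconvex, with $D^2v\ge-CNK\,I$ in distributions. At points of differentiability, $NK|y-z|\le|Dv|\le3NK|y-z|$.
\item[(iii)] For $(q,S)\in J^{2,+}v(y)$,
\[
\inf_\beta\sup_\alpha\big\{\tfrac12\tr(a^\gamma(x',y)S)+\langle g^\gamma(x',y),q\rangle+\ell^\gamma(z)\big\}\ge\lambda-CNK(y)\big(|y-z|^2+|x-x'|^2\big).
\]
\end{description}
\end{lemma}
\begin{proof}
Assertion (i) follows from $v\ge w$. Put $e=y-z$. By (i), $|e|^2\le C\theta/N$, and we choose $C_1$ so that $|e|\le1/(k+2)$. For $|y-y_0|\le1/4$, the maximum can then be taken over the fixed set $|z-y_0|\le3/4$. So $v$ is locally a maximum of smooth functions whose Hessians are bounded by $CNK$. Where $v$ is differentiable, $-Dv=NK(2e+|e|^2DK/K)$. Since $|DK|\le(k+1)K$, this gives (ii).

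For (iii), let $\phi\in C^2$ touch $v$ from above at $y$, with derivatives $(q,S)$. Put $\Pi(y',z')=NK(y')|y'-z'|^2$. Then $w(z')-\phi(y')-\Pi(y',z')$ has a local maximum at $(y,z)$. Lemma \ref{schur} gives $q=-D_y\Pi$ and $(D_z\Pi,Z)\in J^{2,+}w(z)$, with
\[
\diag(0,Z)\le\diag(S,0)+D^2\Pi+\delta I.
\]
Apply this to the columns of the matrix with blocks $\tau^\gamma(x',y)$ and $\tau^\gamma(x,z)$. Omitting $\gamma$, we find
\[
\tfrac12\tr(a(x,z)Z)+\langle g(x,z),D_z\Pi\rangle\le\tfrac12\tr(a(x',y)S)+\langle g(x',y),q\rangle+N\mathcal R+C\delta .
\]
Here, with $\Delta g=g(x',y)-g(x,z)$ and $\Delta\tau=\tau(x',y)-\tau(x,z)$,
\[
\mathcal R=|e|^2\cL_{x'}K+K\big(2\langle e,\Delta g\rangle+|\Delta\tau|^2\big)+2\big\langle\tau(x',y)^\top DK,(\Delta\tau)^\top e\big\rangle\le CK\big(|e|^2+|x-x'|^2\big).
\]
Now use the inequality for $w$ at $z$, and let $\delta\to0$.
\end{proof}

The following estimate is the heart of the paper.

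\begin{lemma}\label{key}
Let $|x|,|x'|\le R$, let $\ell,\ell'$ be costs, and let $w,w'$ be continuous functions with
\[
F_{x,\ell}[w]\ge\lambda,\qquad F_{x',\ell'}[w']\le\lambda',\qquad|w|,|w'|\le\theta V^k,
\]
where $\theta>0$. Suppose that, for some $\kappa\ge0$,
\begin{equation}\label{cone}
r^2\ell^\gamma(z)-s^2\ell'^{\gamma}(z')\le V^k(y)\big\{\theta(r\wedge s)^2|z-z'|^2+\theta(r-s)^2+\kappa(r^2+s^2)\big\}
\end{equation}
for all $\gamma$, all $r,s\ge0$, and all $y,z,z'$ with $|z-y|,|z'-y|\le1$. Then
\[
\lambda-\lambda'\le C\big(\theta|x-x'|^2+\kappa\big),
\]
where $C$ depends only on $R$, $k$, $g$ and $\tau$.
\end{lemma}
\begin{proof}
Put $\eta=|x-x'|$ and $K=V^{k+1}$. Let $N=C_*\theta$, where $C_*\ge C_1$ will be chosen at the end. The constants $C_2,C_3$ below do not depend on $C_*$.

\textbf{Step 1} (Moving both inequalities to $x'$). Define the costs
\[
\hat\ell^\gamma(y)=\max_{|e|\le1}\{\ell^\gamma(y+e)-2\theta V^k(y)|e|^2\},\qquad\check\ell^\gamma(y)=\min_{|e|\le1}\{\ell'^\gamma(y+e)+2\theta V^k(y)|e|^2\}.
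\]
Since $(r\wedge s)^2|z-z'|^2\le2r^2|z-y|^2+2s^2|z'-y|^2$, \eqref{cone} implies the pointwise inequality
\begin{equation}\label{cone2}
r^2\hat\ell^\gamma-s^2\check\ell^\gamma\le V^k\{\theta(r-s)^2+\kappa(r^2+s^2)\},\qquad r,s\ge0.
\end{equation}
Let $v$ be the sup-convolution of $w$ from Lemma \ref{convol}, and $v'$ the corresponding inf-convolution of $w'$. By Alexandrov's theorem, both have second order expansions almost everywhere. At such a point,
\[
\ell^\gamma(z)\le\hat\ell^\gamma(y)+2NK|y-z|^2,\qquad NK|y-z|^2\le\frac{|Dv|^2}{NK},
\]
and similarly for $v'$. Lemma \ref{convol}(iii) therefore gives, almost everywhere,
\begin{equation}\label{ae}
F_{x',\hat\ell}[v]+\frac{C_2|Dv|^2}{NK}\ge\lambda-C_2NK\eta^2,\qquad F_{x',\check\ell}[v']-\frac{C_2|Dv'|^2}{NK}\le\lambda'.
\end{equation}

\textbf{Step 2} (A common linear operator). Let $v_j,v_j'$ be mollifications of $v,v'$ at scale $1/j$. Let $\omega_j\ge0$ be the sum of the amounts by which they violate the two inequalities \eqref{ae}. This is a continuous function. The first and second derivatives of $v_j,v_j'$ converge wherever $v,v'$ have second order expansions, so $\omega_j\to0$ a.e. By the gradient bounds and the one-sided Hessian bounds of Lemma \ref{convol}(ii), $\omega_j$ is bounded by a polynomial independent of $j$. Define
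\[
h_j=\frac{2C_2Dv_j}{NK},\qquad h_j'=-\frac{2C_2Dv_j'}{NK}.
\]
By Lemma \ref{convol}(i) and (ii), $V|h_j|^2$ and $V|h'_j|^2$ are at most $C\theta/N$. They are thus at most $1$ if $C_*$ is large. Note that
\[
\frac{C_2|Dv_j|^2}{NK}=\langle h_j,Dv_j\rangle-\frac{NK}{4C_2}|h_j|^2,\qquad-\frac{C_2|Dv'_j|^2}{NK}=\langle h'_j,Dv'_j\rangle+\frac{NK}{4C_2}|h'_j|^2.
\]
At a given point, choose $\beta$ almost optimal in $F_{x',\check\ell}[v_j']$. For this $\beta$, choose $\alpha$ almost maximizing $\cL_{x'}^\gamma v_j+\hat\ell^\gamma$. For $\gamma=(\alpha,\beta)$ we then have, at that point,
\begin{equation}\label{lin}
\begin{aligned}
\cL^\gamma_{x'}v_j+\langle h_j,Dv_j\rangle+\hat\ell^\gamma&>\lambda+\frac{NK}{4C_2}|h_j|^2-C_2NK\eta^2-\omega_j-\frac1j,\\
\cL^\gamma_{x'}v'_j+\langle h'_j,Dv'_j\rangle+\check\ell^\gamma&<\lambda'-\frac{NK}{4C_2}|h'_j|^2+\omega_j+\frac1j .
\end{aligned}
\end{equation}
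By continuity, the same $\gamma$ works in a neighbourhood. Take a smooth, locally finite partition of unity $(\psi_i)$ subordinate to these neighbourhoods, with corresponding controls $\gamma_i$, and put
\[
\cL_j=\sum_i\psi_i\cL^{\gamma_i}_{x'},\qquad\hat\ell_j=\sum_i\psi_i\hat\ell^{\gamma_i},\qquad\check\ell_j=\sum_i\psi_i\check\ell^{\gamma_i}.
\]
Then \eqref{cone2} and \eqref{lin} hold everywhere for $\cL_j,\hat\ell_j,\check\ell_j$. The coefficients of $\cL_j$ are locally Lipschitz. They satisfy \eqref{class} with $\Lambda,\Theta$ depending only on $R,g,\tau$, because those conditions are preserved by convex combinations.

\textbf{Step 3} (Integration). Let $\nu_j,\nu_j',\mu_j$ be the invariant densities of $\cL_j+\langle h_j,D\rangle$, $\cL_j+\langle h_j',D\rangle$ and $\cL_j$, given by Lemma \ref{hell}. Put
\[
\cE_j=\nu_j(K|h_j|^2)+\nu_j'(K|h_j'|^2).
\]
By dominated convergence, $\omega_j\to0$ in $L^m_{\rm loc}$. So Lemma \ref{hell}(i) and (ii) show that $\nu_j(\omega_j)+\nu_j'(\omega_j)\to0$. Integrate the first line of \eqref{lin} against $\nu_j$ and the second against $\nu_j'$. The derivative terms vanish by Lemma \ref{hell}(i), and we obtain
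\[
\lambda-\lambda'\le\nu_j(\hat\ell_j)-\nu_j'(\check\ell_j)-\frac N{4C_2}\cE_j+CN\eta^2+o(1).
\]
Now use \eqref{cone2} with $r=\sqrt{\nu_j(y)}$ and $s=\sqrt{\nu_j'(y)}$, and integrate in $y$. Comparing both densities with $\mu_j$ by Lemma \ref{hell}(iii), we get
\[
\nu_j(\hat\ell_j)-\nu_j'(\check\ell_j)\le\theta\int V^k\Big(\sqrt{\nu_j}-\sqrt{\nu_j'}\Big)^2dy+C\kappa\le C_3\theta\,\cE_j+C\kappa .
\]
Choose $C_*\ge4C_2C_3$. The terms containing $\cE_j$ then have a nonpositive sum, and the result follows as $j\to\infty$.
\end{proof}

The last lemma provides correctors that tolerate a small change of $\zeta$ and have a prescribed form at infinity.

\begin{lemma}\label{corr}
Fix an integer $k\ge2k_0+2$, a point $\zeta_0$ and $\delta>0$. There are a neighbourhood $\mathcal N$ of $\zeta_0$ and a locally Lipschitz function $\chi$ such that
\[
F_\zeta[\chi]\le\oH(\zeta_0)+\delta\quad\text{in }\R^m,\qquad\zeta\in\mathcal N.
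\]
Outside some ball, $\chi-V^k$ is constant and $F_\zeta[\chi]\le-V^{k-1}$ for all $\zeta\in\mathcal N$.
\end{lemma}
\begin{proof}
Let $w$ solve $F_{\zeta_0}[w]=\oH(\zeta_0)$ with $|w|\le\theta V^k$. Let $v$ be its inf-convolution as in Lemma \ref{convol}, with minimizers $z$. For $|\zeta-\zeta_0|\le1$, Lemma \ref{convol}(iii) and \eqref{slow} give
\[
F_\zeta[v]\le\oH(\zeta_0)+C(\zeta_0)K\Big(\sup_y\big(N|y-z|^2+|y-z|\big)+N|\zeta-\zeta_0|^2+|\zeta-\zeta_0|\Big).
\]
We have $N|y-z|^2\le|w(y)-w(z)|/K(y)\le C\theta/V(y)$. Since $w$ is locally uniformly continuous, the supremum tends to $0$ as $N\to\infty$. Given $\delta_1>0$, we can therefore choose first $N$ and then $\mathcal N$ so that $F_\zeta[v]\le\oH(\zeta_0)+\delta_1K$. By \eqref{lyap}, $\chi_1=v+\delta_1V^{k+2}$ satisfies $F_\zeta[\chi_1]\le\oH(\zeta_0)+C_0\delta_1$. Take $\delta_1=\delta/C_0$.

Outside a large ball $\B_r$,
\[
F_\zeta[V^k]\le-2V^{k-1}+C(\zeta_0)V^{2k_0}\le-V^{k-1}\le\oH(\zeta_0).
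\]
Choose a constant $c$ with $\chi_1<V^k+c$ on $\B_r$, and put $\chi=\min(\chi_1,V^k+c)$. Near each point, $\chi$ is either $\chi_1$ or a minimum of two supersolutions. Since $\chi_1-V^k\to\infty$, we have $\chi=V^k+c$ outside a larger ball.
\end{proof}

\begin{proof}[The proof of Theorem \ref{structure}]
Put $\eta=|x-x'|$ and $P=1+|p|$, and suppose first that $\theta\ge P$. We check \eqref{cone} for $\ell=\ell_{(x,p,A)}$ and $\ell'=\ell_{(x',p,A')}$. Write $\sigma=\sigma^\gamma(x,z)$ and $\sigma'=\sigma^\gamma(x',z')$. Applying \eqref{matrix} to the columns of $r\sigma$ and $s\sigma'$, we get
\begin{align*}
r^2\tr(\sigma^\top A\sigma)-s^2\tr(\sigma'^\top A'\sigma')&\le\theta|r\sigma-s\sigma'|^2\\
&\le C\theta V^{2k_0}(y)\big\{(r\wedge s)^2(|z-z'|^2+\eta^2)+(r-s)^2\big\}.
\end{align*}
The terms $\langle b,p\rangle+f$ contribute at most
\[
CPV^{k_0}(y)\big\{(r\wedge s)^2(|z-z'|+\eta)+|r-s|(r+s)\big\}.
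\]
By Young's inequality, \eqref{cone} holds with $k=2k_0+2$, with $C\theta$ in place of $\theta$, and with $\kappa=C(\theta\eta^2+P^2/\theta)$. Both costs are bounded by $C\theta V^{2k_0}$, so Lemma \ref{cell} provides solutions $w,w'$ bounded by $C\theta V^k$. Lemma \ref{key} yields
\[
\oH(x,p,A)-\oH(x',p,A')\le C(\theta\eta^2+P^2/\theta).
\]
Condition \eqref{matrix} persists when $\theta$ is increased. For arbitrary $\theta>0$, we replace $\theta$ by $\theta+P+P/\eta$ and use $\eta\le2R$. If $\eta=0$, we let $\theta\to\infty$. This proves \eqref{CIL}.

For $\theta\ge2\|A\|$, the matrices $A$ and $A'=A+2A^2/\theta$ satisfy \eqref{matrix}. So \eqref{CIL} and Lemma \ref{cell}(ii) give
\[
|\oH(x,p,A)-\oH(x',p,A)|\le C(\theta\eta^2+P\eta+\|A\|^2/\theta).
\]
Together with \eqref{growth}, this shows that $\oH$ is continuous. Comparison follows from Lemma \ref{comparison}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
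Take $k=2$ and define
\[
U^\ep(t,x)=\sup_y\{u^\ep(t,x,y)-\ep V^k(y)\},\qquad\overline u(t,x)=\limsup_{\ep\to0,\ (t',x')\to(t,x)}U^\ep(t',x').
\]
Define $\underline u$ in the same way as the lower limit of $\inf_y\{u^\ep+\ep V^k\}$. Taking $y=0$ shows that $\underline u\le\overline u$. By \eqref{bar}, both functions have polynomial growth and equal $\varphi$ at $t=0$. We show that $\overline u$ is a subsolution of \eqref{avg}.

Let $\phi$ be smooth, and let $\overline u-\phi$ have a strict local maximum, equal to $0$, at $(t_0,x_0)$ with $t_0>0$. Put $\zeta(t,x)=(x,D\phi,D^2\phi)$ and $\zeta_0=\zeta(t_0,x_0)$. Suppose that $\partial_t\phi>\oH(\zeta_0)+2\delta$ at $(t_0,x_0)$ for some $\delta>0$. Take $\mathcal N$ and $\chi$ from Lemma \ref{corr}. Let $O$ be a closed cylinder centred at $(t_0,x_0)$, so small that
\[
\zeta\in\mathcal N\ \text{ and }\ \partial_t\phi\ge\oH(\zeta_0)+2\delta\ \text{ in }O,\qquad\max_{\partial O}(\overline u-\phi)<0.
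\]

We claim that $\Psi=\phi+\ep\chi$ is a supersolution of \eqref{pde} in the interior of $O\times\R^m$. Let a smooth $\psi$ touch $\Psi$ from below. Then $\chi-(\psi-\phi)/\ep$ has a local minimum. Apply Lemma \ref{schur}, for minima, with $\xi=(t,x)$. It gives $\partial_t\psi=\partial_t\phi$ and, for each $\delta'>0$, a jet $(q,Z)\in J^{2,-}\chi(y)$ such that
\[
D_{(x,y)}\psi=(D\phi,\ep q),\qquad D^2_{(x,y)}\psi\le\diag(D^2\phi,\ep Z)+\delta'I.
\]
Hence $\cG^\gamma_\ep\psi+f^\gamma\le\frac12\tr(a^\gamma Z)+\langle g^\gamma,q\rangle+\ell^\gamma_\zeta+C(\ep)\delta'$. Taking $\inf\sup$ and letting $\delta'\to0$, we get
\[
\inf_\beta\sup_\alpha\{\cG^\gamma_\ep\psi+f^\gamma\}\le\oH(\zeta_0)+\delta\le\partial_t\psi-\delta,
\]
which proves the claim.

By \eqref{bar}, $u^\ep-\Psi\to-\infty$ as $|y|\to\infty$, uniformly on $O$. Comparison for \eqref{pde} on the bounded cylinders $O\times\B_r$ \cite[Theorem 8.2]{CIL} shows that the maximum of $u^\ep-\Psi$ over $O\times\R^m$ is attained on $\partial O\times\R^m$. Since $\chi-V^k$ is bounded,
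\begin{equation}\label{maxp}
\sup_O(U^\ep-\phi)\le\sup_{\partial O}(U^\ep-\phi)+o(1).
\end{equation}
As $\ep\to0$, the upper limit of the left side is nonnegative and that of the right side is negative. This is a contradiction.

Thus $\overline u$ is a subsolution, and by symmetry $\underline u$ is a supersolution. Theorem \ref{structure} gives $\overline u\le\underline u$. So $u=\overline u=\underline u$ is the unique solution, and it is continuous. The definitions of $\overline u$ and $\underline u$ now give \eqref{conv}.
\end{proof}

\begin{proof}[The proof of Corollary \ref{paths}]
By (H1), $\E|X_t^\ep-X_s^\ep|^4\le C|t-s|^2$ on $[0,T]$, uniformly in $\ep$. So the laws of $X^\ep$, under all the measures representing $\E$ and for all $\ep$, form a tight family. By uniform approximation on compact sets, it suffices to treat $\Phi(X^\ep)=\varphi(X^\ep_{t_1},\dots,X^\ep_{t_i})$, where $\varphi$ is bounded and Lipschitz and $t_1<\dots<t_i$.

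We use induction on $i$, the case $i=1$ being Theorem \ref{main}. Let $u^\ep_\xi$ and $u_\xi$ solve \eqref{pde} and \eqref{avg} with initial condition $\varphi(\xi,\cdot)$. By the Markov property,
\[
\E[\Phi(X^\ep)]=\E\Big[u^\ep_\xi(t_i-t_{i-1},X^\ep_{t_{i-1}},Y^\ep_{t_{i-1}})\big|_{\xi=(X^\ep_{t_1},\dots,X^\ep_{t_{i-1}})}\Big].
\]
Both families of solutions are uniformly bounded and uniformly Lipschitz in $\xi$, so \eqref{conv} holds locally uniformly in $\xi$. Let $T_R$ be the exit time of $X^\ep$ from $\{|x|<R\}$. It\^o's formula under each representing measure and \eqref{lyap} give
\[
\E[V^4(Y^\ep_{t\wedge T_R})]\le V^4(y)+C_0t/\ep,\qquad\text{so}\qquad\ep\,\E[V^2(Y^\ep_{t\wedge T_R})]\to0.
\]
The capacity of $\{T_R\le T\}$ tends to $0$ as $R\to\infty$, uniformly in $\ep$. Hence we may replace $u^\ep_\xi$ by $u_\xi$ with an error that tends to $0$. What remains is a bounded continuous function of $X^\ep$ at $i-1$ times. After Lipschitz approximation, the induction hypothesis applies to it.
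\end{proof}

\section{Extension}

The same estimate gives a nonlinear form of the diffusion approximation theorem of \cite{PV2,RX}. For periodic homogenization of Bellman equations, see \cite{BI}. We add a drift $\ep^{-1/2}c^\gamma$ to the slow equation in \eqref{sde} and a drift $\ep^{-1/2}g_1^\gamma$ to the fast one. Thus we consider
\begin{equation}\label{pde2}
\partial_tu^\ep=\inf_\beta\sup_\alpha\{\widehat\cG_\ep^\gamma u^\ep+f^\gamma\},\qquad\widehat\cG^\gamma_\ep=\cG^\gamma_\ep+\ep^{-1/2}\big(\langle c^\gamma,D_x\rangle+\langle g_1^\gamma,D_y\rangle\big),
\end{equation}
with $u^\ep(0,x,y)=\varphi(x)$ bounded and continuous. We assume:
\begin{description}
\item[(H4)] All coefficients are continuous, and Lipschitz in $(x,y)$ uniformly in $\gamma$. The functions $f,\tau$ are bounded, and the others are bounded by $C(1+|y|)$. Conditions (H2) and (H3) hold with $R=\infty$.
\item[(H5)] There is $\Xi\in C^3(\R^{n+m};\R^n)$, whose derivatives of orders $0$ to $3$ are bounded by a polynomial in $|y|$, such that $\cL^\gamma_x\Xi+c^\gamma=0$ for every $\gamma$.
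\end{description}
For fixed $\ep$, Lemma \ref{comparison} and Perron's method give a unique solution with $|u^\ep|\le\|\varphi\|_\infty+t\|f\|_\infty$.

Condition (H5) asks for one corrector that serves all controls. For Bellman equations, and hence for $G$-SDEs, this is forced by the natural centering condition that the upper and lower ergodic means of $c$ vanish. What remains of (H5) is the regularity of a single linear Poisson equation, a question studied in \cite{PV2,RX}.

\begin{lemma}
Assume \emph{(H4)}, and suppose that $\beta$ takes only one value. Let $\Xi$ have the regularity and growth required in \emph{(H5)}, and let $\cL_x^{\gamma_0}\Xi+c^{\gamma_0}=0$ for one control $\gamma_0$. Then $\Xi$ satisfies \emph{(H5)} if and only if $\lambda(x,\langle p,c(x,\cdot)\rangle)=0$ for all $x,p\in\R^n$.
\end{lemma}
\begin{proof}
Under (H5), $\langle p,\Xi\rangle$ solves the ergodic equation with $\lambda=0$. Conversely, fix $x,p$, and let $w$ be a solution of polynomial growth of $\sup_\gamma\{\cL^\gamma_xw+\langle p,c^\gamma\rangle\}=0$. Then $v=w-\langle p,\Xi\rangle$ satisfies $\cL^{\gamma_0}_xv\le0$. For large $k$, \eqref{lyap} shows that $v+\delta V^{k+1}$ attains its minimum in $\B_{r_0}$. Letting $\delta\to0$, we see that $v$ attains its infimum over $\R^m$. By the weak Harnack inequality \cite{T}, $v$ is constant. Hence $\sup_\gamma\langle p,\cL_x^\gamma\Xi+c^\gamma\rangle=0$ for every $p$, which gives (H5).
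\end{proof}

Define
\[
\widehat\sigma=\sigma+(D_y\Xi)\tau,\qquad\widehat b=b+(D_x\Xi)c+(D_y\Xi)g_1+\sum_{i,j}(\sigma\tau^\top)_{ij}\,\partial_{x_i}\partial_{y_j}\Xi ,
\]
and let $\widehat H$ be given by \eqref{Hbar} with $\widehat b,\widehat\sigma$ in place of $b,\sigma$.

\begin{theorem}
Assume \emph{(H4)} and \emph{(H5)}. The solutions of \eqref{pde2} converge, locally uniformly in $[0,\infty)\times\R^{n+m}$, to the unique solution of polynomial growth of
\[
\partial_tu=\widehat H(x,Du,D^2u),\qquad u(0,\cdot)=\varphi .
\]
\end{theorem}
\begin{proof}
The coefficients $\widehat b,\widehat\sigma,f$ satisfy \eqref{slow} for some $k_0$. The constants there and in \eqref{lyap} are independent of $R$. So $\widehat H$ satisfies \eqref{growth} by Lemma \ref{cell}(ii), and the proof of Theorem \ref{structure} applies to it. In particular, comparison holds. In the rest of the proof, $\ell_\zeta$ and $F_\zeta$ are formed with $\widehat b,\widehat\sigma$.

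\textbf{Step 1} (The equation). For smooth $\phi$ that is bounded together with its derivatives, put $\phi^\ep(t,x,y)=\phi(t,x+\sqrt\ep\,\Xi(x,y))$. By the chain rule and (H5), the terms of order $\ep^{-1/2}$ in $\widehat\cG^\gamma_\ep\phi^\ep$ cancel, and
\[
|\phi^\ep-\phi|+|\partial_t\phi^\ep-\partial_t\phi|+\big|\widehat\cG^\gamma_\ep\phi^\ep+f^\gamma-\ell^\gamma_{\zeta(t,x)}\big|\le C(\phi)\sqrt\ep\,V^{k_1},
\]
where the integer $k_1\ge k_0+1$ does not depend on $\phi$. We repeat the proof of Theorem \ref{main} with $k=2k_1+1$ and $\Psi=\phi^\ep+\ep\chi$, on the bounded set $O\times D_\ep$, where $D_\ep=\{\ep V^k\le M\}$. We fix $M$ so large that, for small $\ep$, the supremum defining $U^\ep$ on $O$ is attained in $D_\ep$, and $u^\ep-\Psi\le-1$ on $O\times\partial D_\ep$.

On $D_\ep$ we have $\sqrt\ep\,V^{k_1}\to0$ uniformly, so the errors above are absorbed by the margin $\delta$. We apply Lemma \ref{schur} to $\chi-(\psi-\phi^\ep)/\ep$. The only new term is $\sqrt\ep\langle g_1^\gamma,q\rangle$. On a fixed ball it is $O(\sqrt\ep)$, because $\chi$ is locally Lipschitz. Outside a large ball, within $D_\ep$, it is at most $C\sqrt\ep\,V^k\le\frac12V^{k-1}$, while $F_\zeta[\chi]\le-V^{k-1}$. Hence $\Psi$ is a supersolution for small $\ep$. We obtain \eqref{maxp} with the supremum on the right replaced by its maximum with $-1$, and the same contradiction follows. So $\overline u$ is a subsolution for $t>0$.

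\textbf{Step 2} (The initial condition). If $t_0=0$ and $\overline u(0,x_0)>\varphi(x_0)$, Step 1 applies on $O\cap\{t\ge0\}$. Indeed, $U^\ep-\phi\le\varphi-\phi$ is uniformly negative on the bottom of a small cylinder. So the subsolution inequality also holds at such points.

Now fix $x_0$ and $\rho>0$, and let $(\hat t,\hat x)$ maximize $\overline u-|x-x_0|^2/\rho-\Lambda t$ over $[0,1]\times\R^n$. Then $|\hat x-x_0|\le C\sqrt\rho$. If $\Lambda$ is large, depending on $\rho$, then $\hat t<1$ and the subsolution inequality fails at $(\hat t,\hat x)$. Therefore $\hat t=0$ and $\overline u(0,x_0)\le\overline u(0,\hat x)\le\varphi(\hat x)$. Letting $\rho\to0$ gives $\overline u(0,\cdot)\le\varphi$. The symmetric statements hold for $\underline u$, and comparison completes the proof.
\end{proof}

\appendix
\section{A Hellinger estimate for invariant measures}

Fix $\Lambda\ge1$ and a continuous function $\Theta\ge1$ with $\Theta(y)\to\infty$ as $|y|\to\infty$. Consider operators $\cL=\frac12\tr(aD^2)+\langle g,D\rangle$ on $\R^m$ with locally Lipschitz coefficients such that
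\begin{equation}\label{class}
\Lambda^{-1}I\le a\le\Lambda I,\qquad|g|\le\Lambda(1+|y|),\qquad\langle y,g\rangle\le\Lambda-\Theta .
\end{equation}
We identify measures with their densities, and write $\nu(\psi)=\int\psi\,d\nu$. It is essential that the constants below do not depend on the regularity of the coefficients.

\begin{lemma}\label{hell}
Let $h$ be a locally Lipschitz vector field with $V|h|^2\le1$. The operators $\cL$ and $\cL^h=\cL+\langle h,D\rangle$ have unique invariant probability measures $\mu$ and $\nu$, both equivalent to Lebesgue measure. For every integer $k\ge0$ the following holds, with constants depending only on $m,k,\Lambda,\Theta$, and on $r$ where indicated.
\begin{description}
\item[(i)] $\nu(V^k)\le C$. Also $\nu(\cL^h\psi)=0$ if $\psi\in C^2$ and its derivatives have polynomial growth.
\item[(ii)] $\nu(|\psi|)\le C(r)\|\psi\|_{L^m(\B_r)}+Cr^{-1}\nu(\psi^2)^{1/2}$ for all Borel $\psi$ and $r\ge1$.
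\item[(iii)] $\displaystyle\int V^k(\sqrt\nu-\sqrt\mu)^2\,dy\le C\,\nu(V^{k+1}|h|^2)$.
\end{description}
\end{lemma}
\begin{proof}
Put $K=V^{k+1}$. Since $|\langle y,h\rangle|\le1$,
\begin{equation}\label{lyap2}
\cL K,\ \cL^hK\le V^k(C-2\Theta).
\end{equation}
The existence and the stated properties of $\mu,\nu$, and assertion (i), follow from this Lyapunov inequality, nondegeneracy and It\^o's formula; see \cite[Chapter 4]{Kh2}.

For (ii), let $Y$ be the stationary $\cL^h$-diffusion and $T_r$ its exit time from $\B_r$. Krylov's estimate \cite[Section 2.2]{Kr} states that $E\int_0^{T_r}|\psi(Y_t)|\,dt\le C(r)\|\psi\|_{L^m(\B_r)}$. By (i) and linear growth, $P(T_r\le1)\le Cr^{-2}$. Write $\nu(|\psi|)=E\int_0^1|\psi(Y_t)|\,dt$, and use the Cauchy--Schwarz inequality on $\{T_r\le1\}$. This gives (ii).

For (iii), let $d_H(\nu_1,\nu_2)^2=\int(\sqrt{d\nu_1}-\sqrt{d\nu_2})^2$ be the squared Hellinger distance between finite measures. By the Cauchy--Schwarz inequality, it does not increase on taking marginals, and it is subadditive under sums of pairs of measures. For probability measures it is bounded by the relative entropy. Put
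\[
\rho=(\sqrt\nu-\sqrt\mu)^2,\qquad\mathsf D=d_H(\nu,\mu),\qquad\cE=\nu(K|h|^2).
\]

\textbf{Step 1} (Change of measure). Under a probability $\mathbb P$, let $dY=g\,dt+a^{1/2}dW$ with $Y_0\sim\mu$, and let $P_t$ be the transition kernel of $Y$. Define the positive martingale
\[
dZ_t=Z_t\langle a^{-1/2}h(Y_t),dW_t\rangle,\qquad Z_0=(\nu/\mu)(Y_0).
\]
Under $Z_1\mathbb P$, the process $Y$ is the stationary $\cL^h$-diffusion on $[0,1]$. Under $Z_0\mathbb P$, it is the $\cL$-diffusion started from $\nu$. The relative entropy of the first measure with respect to the second is $\frac12\nu(\langle a^{-1}h,h\rangle)\le\Lambda\cE$. Hence
\begin{equation}\label{girs}
d_H(\nu,\nu P_1)^2\le\Lambda\cE,\qquad E(\sqrt{Z_t}-\sqrt{Z_0})^2\le\Lambda\cE\quad(t\le1).
\end{equation}

\textbf{Step 2} (The tails of $\rho$). Let $\Phi(z)=(\sqrt z-1)^2$. This function is convex, and $E[Z_t\mid Y_t]=(\nu/\mu)(Y_t)$. So, for $\psi\ge0$,
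\begin{equation}\label{jensen}
E[\psi(Y_t)\Phi(Z_t)]\ge\rho(\psi),\qquad\text{with equality at }t=0.
\end{equation}
By \eqref{girs}, $E\Phi(Z_t)\le2\mathsf D^2+2\Lambda\cE$. It\^o's formula shows that $K(Y)\Phi(Z)$ has drift
\[
\Phi\,\cL K+\sqrt Z(\sqrt Z-1)\langle h,DK\rangle+\tfrac14K\sqrt Z\langle a^{-1}h,h\rangle .
\]
We have $|DK|\le CV^{k+1/2}$, $\sqrt z\le2(z+\Phi(z))$ and $V|h|^2\le1$. So the last two terms are at most $CV^k\Phi+CZK|h|^2$. By \eqref{lyap2}, and since $\Theta\to\infty$, the drift is at most
\[
(C-V^k\Theta)\Phi+CZK|h|^2.
\]
Note that $E[Z_t(K|h|^2)(Y_t)]=\cE$. Localization and Fatou's lemma give
\[
E[K(Y_1)\Phi(Z_1)]+\int_0^1E[(V^k\Theta)(Y_t)\Phi(Z_t)]\,dt\le\rho(K)+C(\mathsf D^2+\cE).
\]
By (i), $\rho(K)$ is finite. Applying \eqref{jensen} to both terms on the left, we obtain
\begin{equation}\label{tail}
\rho(V^k\Theta)\le C(\mathsf D^2+\cE).
\end{equation}
In particular, there is a ball $\B$, depending only on $m,k,\Lambda,\Theta$, such that
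\[
\mu(\B)\ge\tfrac12,\qquad\rho(\B^c)\le\tfrac1{18}(\mathsf D^2+\cE).
\]

\textbf{Step 3} (Contraction). For bounded continuous $\psi\ge0$, $P_t\psi$ is a nonnegative classical solution of $\partial_tu=\cL u$. The parabolic Harnack inequality \cite{KS} gives $\inf_\B P_1\psi\ge cP_{1/2}\psi(0)$, where $c\in(0,1)$ depends only on $m,\Lambda,\B$. Therefore
\[
P_1(y,\cdot)=c\mathbf 1_\B(y)\,\pi+Q(y,\cdot),\qquad\pi=P_{1/2}(0,\cdot),
\]
where $Q(y,\cdot)$ is a nonnegative measure of mass $1-c\mathbf 1_\B(y)$. Since $\mu P_1=\mu$, the properties of $d_H$ give
\[
d_H(\nu P_1,\mu)^2\le c\big(\sqrt{\nu(\B)}-\sqrt{\mu(\B)}\big)^2+\rho(1-c\mathbf 1_\B).
\]
Moreover,
\[
\big(\sqrt{\nu(\B)}-\sqrt{\mu(\B)}\big)^2\le2|\nu(\B^c)-\mu(\B^c)|^2\le2\rho(\B^c)\int(\sqrt\nu+\sqrt\mu)^2\,dy\le8\rho(\B^c).
\]
Thus
\[
d_H(\nu P_1,\mu)^2\le(1-c)\mathsf D^2+9c\,\rho(\B^c)\le(1-c/2)\mathsf D^2+\cE .
\]
The triangle inequality and \eqref{girs} now give $\mathsf D\le\sqrt{1-c/2}\,\mathsf D+C\sqrt\cE$. So $\mathsf D^2\le C\cE$, and (iii) follows from \eqref{tail}.
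\end{proof}

On the torus the lemma holds with $V\equiv1$, with $|g|\le\Lambda$, and without the last condition in \eqref{class}. One takes $\B$ to be the whole torus, omits Step 2, and proves (ii) for the lift of $Y$ to $\R^m$.

\section{Comparison theorem for the averaged PDE}

For completeness we recall how comparison follows from the structure condition.

\begin{lemma}\label{comparison}
Let $H(x,p,A)$ be continuous and nondecreasing in $A$. Suppose that it satisfies \eqref{growth}, and that it satisfies \eqref{CIL} whenever \eqref{matrix} holds. Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution of $\partial_tu=H(x,Du,D^2u)$, both of polynomial growth on $[0,T)\times\R^n$. If $u\le v$ at $t=0$, then $u\le v$.
\end{lemma}
\begin{proof}
Let $\xi=e^{\Lambda t}(1+|x|^2)^i$, where $2i$ exceeds the growth exponents of $u$ and $v$. For large $\Lambda$, \eqref{growth} shows that $v_\delta=v+\delta\xi$ is a supersolution, and that $u_\delta=u-\delta\xi-\delta/(T-t)$ satisfies $\partial_tu_\delta-H\le-\delta/T^2$.

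Suppose that $\sup(u_\delta-v_\delta)>0$. The function $u_\delta(t,x)-v_\delta(t,x')-\frac\theta2|x-x'|^2$ attains its maximum in a compact set independent of $\theta$. At maximum points, $\theta|x-x'|^2\to0$ as $\theta\to\infty$, and $t>0$ for large $\theta$. By \cite[Theorem 8.3]{CIL}, there are $A,A'$ satisfying \eqref{matrix} with $3\theta$ in place of $\theta$, such that for $p=\theta(x-x')$,
\[
\delta/T^2\le H(x,p,A)-H(x',p,A')\le C\big(\theta|x-x'|^2+|x-x'|\big).
\]
The right side tends to $0$, which is a contradiction. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
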